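\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\setlist[enumerate]{label=\upshape(\roman*)}

\begin{document}

\title{A bandwidth theorem for graphs with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spanning subgraphs of dense graphs with sublinear independence number. Let $H$ be an $n$-vertex graph of bounded degree and sublinear bandwidth whose vertex set splits into $q\ge2$ induced forests with components of bounded size. We show that $H$ is contained in every $n$-vertex graph with independence number $o(n)$ and minimum degree at least $(1-\frac3{3q+1}+\eps)n$. If one of the forests has no edges, then $(1-\frac1q+\eps)n$ suffices. Both bounds are asymptotically optimal for every $q$. This provides the Ramsey--Tur\'an analogue of the bandwidth theorem asked for by Staden and Treglown. In particular, in such host graphs minimum degree $(\frac{\Delta}{\Delta+2}+\eps)n$ forces all spanning subgraphs of maximum degree $\Delta$ and sublinear bandwidth.
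\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. We write $\delta(G)$, $\Delta(G)$, and $\alpha(G)$ for the minimum degree, the maximum degree, and the independence number of $G$. The \emph{$m$-th power of a path}, $P_n^m$, has vertex set $[n]$, and two vertices are adjacent if they differ by at most $m$. An $n$-vertex graph has \emph{bandwidth} at most $m$ if it is a subgraph of $P_n^m$.

The bandwidth theorem of B\"ottcher, Schacht, and Taraz~\cite{BST} states that minimum degree $(1-\frac1r+\eps)n$ forces every $r$-chromatic $n$-vertex graph of bounded degree and bandwidth $o(n)$. The extremal host graphs have independent sets of linear size, and Ramsey--Tur\'an theory asks what is gained by excluding such sets. For $w\ge1$ put
\[
\tau_w=\begin{cases}\frac w2+\frac12&\text{if $w$ is odd,}\\[2pt] \frac w2+\frac13&\text{if $w$ is even.}\end{cases}
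\]
By results that culminated in the work of Erd\H os, Hajnal, S\'os, and Szemer\'edi~\cite{EHSS}, the edge density that forces $K_{w+2}$ in graphs with $\alpha(G)=o(n)$ is $1-1/\tau_w$.

Spanning subgraphs of such graphs were first considered by Balogh, Molla, and Sharifzadeh~\cite{BMS}, who treated triangle factors. Knierim and Su~\cite{KnS} showed that $\delta(G)\ge(1-\frac2r+\eps)n$ forces a $K_r$-factor for $r\ge4$. Chen, Han, Wang, and Yang~\cite{CHWY} extended this to factors of any fixed graph, with a bound given by its vertex arboricity. Staden and Treglown~\cite{ST} asked for an analogue of the bandwidth theorem in this setting and proposed the square of a Hamiltonian cycle as a first case. That case was settled by Chen, Han, Tang, and Yang~\cite{CHTY}. They proved that $\delta(G)\ge(1-\frac1m+\eps)n$ forces the $m$-th power of a Hamiltonian cycle, and conjectured that the right constant for $m\ge4$ is $1-1/\tau_{m+2}$. Here we address the question for general graphs of small bandwidth.

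Our starting point is an idea of Antoniuk, Dudek, Reiher, Ruci\'nski, and Schacht~\cite{ADRRS}. To find a high power of a cycle in a dense graph augmented by random edges, they cover it by a blow-up of a low power and a few vertex-disjoint sparse graphs, called braids. The dense graph supplies the blow-up and the random edges supply the braids. When only $O(n)$ edges are added, the braids are forests. Small independence number also provides bounded forests inside every large set, and this suggests the following general form of their decomposition.

\begin{dfn}
A \emph{$(w,b)$-colouring} of a graph $H$ is a proper colouring $\chi\colon V(H)\to[w]$ such that for every $i\le w/2$ the colours $2i-1$ and $2i$ together induce a forest whose components have at most $b$ vertices.
\end{dfn}

Thus $V(H)$ splits into $\lfloor w/2\rfloor$ forests with small components and, if $w$ is odd, one independent set. Our main result is the following.

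\begin{theorem}\label{thm:main}
For all integers $w\ge3$ and $b,\Delta\ge1$ and every $\eps>0$ there are $\alpha,\beta>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $G$ be an $n$-vertex graph with
\[
\delta(G)\ge\Bigl(1-\frac1{\tau_w}+\eps\Bigr)n\quad\text{and}\quad\alpha(G)\le\alpha n.
\]
Then $G$ contains every $n$-vertex graph $H$ that has maximum degree at most $\Delta$, bandwidth at most $\beta n$, and a $(w,b)$-colouring.
\end{theorem}

The degree condition cannot be improved for any $w$.

\begin{theorem}\label{thm:lower}
For every $w\ge3$ there is $\Delta$ with the following property. For all $\eps,\alpha>0$ and infinitely many $n$ there are $n$-vertex graphs $G$ and $H$ such that $\delta(G)\ge(1-1/\tau_w-\eps)n$ and $\alpha(G)\le\alpha n$, the graph $H$ has a $(w,2)$-colouring and both its maximum degree and its bandwidth are at most $\Delta$, and $H\not\subseteq G$.
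\end{theorem}

For $w\ne4$ one can take $H=P_n^{w-2}$, and the bound is the one predicted in~\cite{CHTY} for powers of cycles. For $w=4$ a different obstruction appears: the square of a Hamiltonian cycle needs only the constant $\frac12$, whereas the whole class needs $\frac47$.

We list two consequences in which no colouring is mentioned. By a theorem of Lov\'asz~\cite{Lov}, a graph of maximum degree $\Delta$ can be partitioned into parts of maximum degrees at most $d_1,\dots,d_k$ whenever $\sum(d_i+1)\ge\Delta+1$. Hence it has a $(\Delta+1,2)$-colouring.

\begin{cor}\label{cor:deg}
For $\Delta\ge2$ and $\eps>0$ there are $\alpha,\beta>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(\frac\Delta{\Delta+2}+\eps)n$ and $\alpha(G)\le\alpha n$ contains all $n$-vertex graphs of maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{cor}

Without the assumption on $\alpha(G)$ the constant is $\frac\Delta{\Delta+1}$. With it, $K_{\Delta+1}$-factors still require $\frac{\Delta-1}{\Delta+1}$, see~\cite{BMS}.

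Next, suppose that $V(H)$ splits into $k$ sets, each inducing a disjoint union of paths. Divide each path into segments of $2\Delta$ vertices and a shorter remainder. By Haxell's theorem~\cite{Hax}, disjoint sets of size $2\Delta$ in a graph of maximum degree $\Delta$ have an independent transversal. Giving a transversal of the segments a new colour yields a $(2k+1,4\Delta)$-colouring.

\begin{cor}\label{cor:lin}
For $k,\Delta\ge1$ and $\eps>0$ there are $\alpha,\beta>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(\frac k{k+1}+\eps)n$ and $\alpha(G)\le\alpha n$ contains all $n$-vertex graphs of maximum degree at most $\Delta$ and bandwidth at most $\beta n$ whose vertex set splits into $k$ induced linear forests.
\end{cor}

This is again optimal, because $P_n^{2k-1}$ splits into $k$ induced paths. Theorem~\ref{thm:main} does not cover arbitrary forests with unbounded components. We discuss this restriction in Section~\ref{sec:remarks}.

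\section{Graphs with small independence number}

The lower bounds rest on two known constructions. The first goes back to~\cite{BE,EHSS} and appears in this form in \cite[Proposition~1.5]{CHKWY}. The second is due to Erd\H os~\cite{Er}.

\begin{fact}\label{fact:RT}
Let $k\ge1$ and $\eps,\alpha>0$, and let $n$ be large. Among the $n$-vertex graphs with independence number at most $\alpha n$ there are
\begin{enumerate}
\item a $K_{k+2}$-free graph of minimum degree at least $(1-1/\tau_k-\eps)n$, and
\item a $C_4$-free graph.
\end{enumerate}
\end{fact}

In the proof of Theorem~\ref{thm:main} the independence number enters only through the next lemma, a variant of the tree-building lemma of~\cite{EHSS}.

\begin{lemma}\label{lem:tree}
For $b,r\ge1$ and $0<d<1$ there are $c>0$ and $s$ with the following property. Let $A,C_1,\dots,C_{r'}$, where $r'\le r$, be nonempty vertex sets in a graph $G$. Suppose that $|A|\ge2s\,\alpha(G)$ and that every vertex of $A$ has at least $\frac{1+d}2|C_j|$ neighbours in each $C_j$. Then every tree $B$ on at most $b$ vertices has a copy in $G[A]$ whose vertices have at least $c|C_j|$ common neighbours in each $C_j$.
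\end{lemma}

\begin{proof}
Put $\gamma=d^r/8$ and $s=\lceil2b/\gamma\rceil$. Let $E$ be a maximal spanning subgraph of $G[A]$ with $\Delta(E)\le s$. The vertices of $E$-degree below $s$ induce in $G$ a graph of maximum degree below $s$, so there are at most $s\,\alpha(G)\le|A|/2$ of them. Hence $e(E)\ge s|A|/4$.

Choose $z_j\in C_j$ uniformly and independently, and let $E'$ be the subgraph of $E$ induced by the common neighbours of all $z_j$. Every edge of $E$ lies in $E'$ with probability at least $d^r$. So $e(E')$ has mean at least $2\gamma s|A|$, and it never exceeds $s|A|/2$. Therefore $e(E')\ge\gamma s|A|$ with probability at least $2\gamma$. In this event, repeated deletion of vertices of degree below $\gamma s/2$ leaves at least $\gamma s|A|/2$ edges, and thus at least $\gamma|A|$ vertices. The remaining graph has minimum degree at least $b$, so $B$ has at least $\gamma|A|$ embeddings into $E'$.

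There are at most $|A|s^{b-1}$ embeddings of $B$ into $E$. One of them must lie in $E'$ with probability at least $c=2\gamma^2/s^{b-1}$. This probability is the product over $j$ of the proportions of common neighbours in $C_j$.
\end{proof}

\section{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $w\ne4$ we use the construction from~\cite{CHTY}. Let $\tau=\tau_w$. Take two disjoint cliques $X$ and $X'$ of size $n/\tau$ with no edges between them, and join both completely to a set $Y$ of size $(\tau-2)n/\tau$. If $w=3$, then $Y$ is empty. If $w\ge5$, put on $Y$ a $K_{w-2}$-free graph from Fact~\ref{fact:RT}(i). Since $\tau_{w-4}=\tau-2$, every vertex has at most $n/\tau+\eps n$ non-neighbours.

Colouring vertices by their residues modulo $w$ gives a $(w,2)$-colouring of $H=P_n^{w-2}$. In a spanning copy of $H$, consider a vertex of $X$ and a vertex of $X'$ that are closest along the path. At least $w-2$ vertices lie between them, all in $Y$. This gives a $K_{w-2}$ in $Y$, which is impossible.

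For $w=4$ let $n=30k$ with $7\mid k$. Join completely a $C_4$-free graph on a set $X$ of size $3n/7$ and a $K_4$-free graph on $4n/7$ vertices, both from Fact~\ref{fact:RT}. The minimum degree is at least $(\frac47-\eps)n$, and $1-1/\tau_4=\frac47$. Let $H$ consist of disjoint matchings $M_1,\dots,M_{2k}$ having alternately $2$ and $13$ edges, with consecutive matchings completely joined. It has a $(4,2)$-colouring.

Suppose that $H\subseteq G$, and call $M_j$ \emph{covered} if each of its edges meets $X$. Of two consecutive matchings at least one is covered, since $G-X$ is $K_4$-free. A covered matching has two vertices in $X$. As $G[X]$ is $C_4$-free, the matchings next to it have at most one vertex in $X$ each, and so they are not covered. Thus the covered matchings are either exactly the large ones or exactly the small ones. It follows that $|X|\ge13k$ or $|X|\le5k$, contrary to $|X|=90k/7$.
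\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

We combine the regularity method with absorption. In this section we fix the notation, state the Covering, Absorbing, and Embedding Lemmas, and deduce the theorem from them. The first two rely on a Connecting Lemma, which is stated and proved in Section~\ref{sec:connect}.

Fix $w,b,\Delta,\eps$, and put $\tau=\tau_w$, $q=\lceil w/2\rceil$, and $d=\eps/20$. We may assume that $\eps<1/\tau$. Let $D$ be the absolute constant of the following lemma of Montgomery \cite[Lemma~10.7]{Mon}.

\begin{lemma}\label{lem:template}
There is $D$ such that for all large $a$ there is a bipartite graph of maximum degree at most $D$ with classes $X$ and $Y\cup Z$, where $|X|=3a$ and $|Y|=|Z|=2a$, in which $X$ has a perfect matching to $Y\cup Z'$ for every $a$-element set $Z'\subseteq Z$.
\end{lemma}

The other constants are chosen according to the hierarchy
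\[
\eps,\ \tfrac1w,\ \tfrac1b,\ \tfrac1\Delta,\ \tfrac1D\gg\tfrac1C\gg\rho\gg\xi\gg\eta\gg\tfrac1{T_1}\gg\tfrac1K\gg\kappa\gg\alpha,\beta\gg\tfrac1n .
\]

\subsection{The graph $G$}
The degree form of the Regularity Lemma \cite[Theorem~1.10]{KS} gives a partition $V(G)=V_0\cup V_1\cup\dots\cup V_T$ with $T\le T_1$, $|V_0|\le\eta n$, and $|V_1|=\dots=|V_T|=N$. It also gives a spanning subgraph $G'$ in which every degree has dropped by at most $(d+\eta)n$, the \emph{clusters} $V_1,\dots,V_T$ are independent, and every pair of clusters is $\eta$-regular of density $d_{ij}=0$ or $d_{ij}\ge d$. As in~\cite{EHSS,KnS}, we distinguish the pairs of density above one half. With $d_{ii}=0$, let
\[
\omega(i,j)=\begin{cases}0&\text{if }d_{ij}\ge\frac12+d,\\ \frac12&\text{if }d\le d_{ij}<\frac12+d,\\ 1&\text{if }d_{ij}=0.\end{cases}
\]
We call $i$ and $j$ \emph{joined} if $\omega(i,j)<1$ and \emph{strongly joined} if $\omega(i,j)=0$. No index is joined to itself. Since $d_{ij}\le1+d-\omega(i,j)$, averaging the degrees in $V_i$ gives $N\sum_j\omega(i,j)\le(1/\tau-\eps+2d+2\eta)n$. Hence
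\begin{equation}\label{eq:deg}
\sum_{j\in[T]}\omega(i,j)\le\Bigl(\frac1\tau-\frac\eps2\Bigr)T\qquad\text{for all }i\in[T].
\end{equation}

A \emph{pack} is a multiset of indices with multiplicities at most two, in which distinct members are joined and distinct doubled members are strongly joined. Its \emph{size} counts multiplicities. Every sub-multiset of a pack is a pack.

A family of sets $W_i\subseteq V_i$, $i\in[T]$, is \emph{representative} if for every $v\in V(G)$ at least $(1-1/\tau+\eps/2)T$ indices $i$ satisfy $|N_G(v)\cap W_i|\ge d|W_i|$.

\subsection{The graph $H$}
Let $\chi$ be a $(w,b)$-colouring of $H$. The \emph{classes} of colours are the \emph{pairs} $\{2i-1,2i\}$ and, for odd $w$, the singleton $\{w\}$. A \emph{piece} is a component of the subgraph induced by one class. Two pieces are adjacent if an edge connects them. By swapping colours inside pieces, we may assume that every piece of class $\{1,2\}$ has a vertex of colour $1$ with at most one neighbour in that piece.

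Number $V(H)$ so that every edge spans at most $\beta n$, and let $\lambda=\lceil b\beta n\rceil$. The $t$-th \emph{layer} consists of the pieces whose first vertex lies in $((t-1)\lambda,t\lambda]$. Adjacent pieces lie in the same or in consecutive layers, and $k$ consecutive layers contain between $(k-2)\lambda$ and $(k+1)\lambda$ vertices. Group the layers into \emph{sections} of between $K$ and $2K$ consecutive layers. Each section has at most $\kappa n$ vertices. A \emph{run} is a union of consecutive sections.

\subsection{Placements and plans}
An \emph{assignment} of a graph $F$ gives every vertex $x$ an index $f(x)\in[T]$ and declares it \emph{light} or \emph{heavy}. Its \emph{blocks} are the components of the spanning subgraph formed by the edges $xy$ with $f(x)=f(y)$. The assignment is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item Every block is a single light vertex or a tree on at most $b+1$ heavy vertices.
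\item If $xy$ is an edge with $f(x)\ne f(y)$, then $f(x)$ and $f(y)$ are joined. If $x$ and $y$ are both heavy, they are strongly joined.
\end{enumerate}
A \emph{target} for a block with index $i$ is a subset of $V_i$. An embedding \emph{respects} the targets if it maps every block into its target.

A \emph{placement} is a map $\Phi\colon[w]\to[T]$ whose values form a pack and in which two colours have the same value only if they form a pair. Every pack of size $w$ arises in this way. Two placements are \emph{adjacent} if they agree outside one class.

A \emph{plan} on a run gives every piece $P$ a placement $\Phi_P$, in such a way that adjacent pieces receive equal or adjacent placements. We also require it to be constant on the first layer and on the last layer of the run, and say that it \emph{starts} and \emph{ends} with these placements. A plan assigns the index $\Phi_P(\chi(x))$ to $x\in P$, and makes $x$ heavy if $\Phi_P$ takes this value twice. This assignment is admissible. Indeed, adjacent pieces $P$ and $P'$ belong to different classes, so one of $\Phi_P$ and $\Phi_{P'}$ produces the assignment on both.

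\subsection{The three lemmas}
The first lemma distributes most of $H$ over the clusters.

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $S$ be a run with $h$ vertices and let $\Phi$ be a placement. Let $n_1,\dots,n_T\in[(1-d)N,N]$ satisfy $\sum n_i\ge h+3\xi n$. Then there is a plan on $S$ that starts with $\Phi$ and assigns at most $n_i-\xi N$ vertices to each index $i$.
\end{lemma}

The second prepares a short run so that it can later take in one vertex of our choice from each of many prescribed sets.

\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
Let $S$ be a run with $h$ vertices, let $\Phi$ be a placement, and let $(W_i)$ be a representative family. Let $A_1,\dots,A_r\subseteq V(G)$ be nonempty sets of size at most $D$, where $r\le h/C$. Then there is a graph $F_S$, obtained from $H[S]$ by deleting some vertices and adding new ones, with an admissible assignment and targets, such that the following hold.
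\begin{enumerate}
\item $F_S$ has $h-r$ vertices and maximum degree at most $2\Delta+D$. Each new vertex belongs to a section that contains all its neighbours, and no section grows. The vertices in the first and last layers of $S$ keep their neighbourhoods.
\item On the old vertices the assignment comes from a plan that starts with $\Phi$. At most $4h/(\eps T)+2\kappa n$ vertices are assigned to each index.
\item The target of a block with index $i$ is a subset of $W_i$ of size at least $d|W_i|$.
\item Let $\varphi$ be an embedding of $F_S$ into $G$ that respects the targets, and let $v_k\in A_k$, $k\in[r]$, be distinct vertices outside its image. Then some embedding of $H[S]$ agrees with $\varphi$ on the old vertices of $F_S$ and has image $\varphi(V(F_S))\cup\{v_1,\dots,v_r\}$.
\end{enumerate}
\end{lemma}

The third turns assignments into embeddings.

\begin{lemma}[Embedding Lemma]\label{lem:embed}
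Let $F$ be a graph of maximum degree at most $2\Delta+D$ with an admissible assignment and targets $W_B$. Let $V(F)$ be partitioned into \emph{levels} $F_1,F_2,\dots$, each a union of blocks with at most $\kappa n$ vertices, so that every edge lies in one level or between consecutive levels. Suppose that for every block $B\subseteq F_t$ the size of $W_B$ exceeds by at least $\xi N$ the number of vertices of $F_1\cup\dots\cup F_{t+1}$ whose targets meet $W_B$.

Then $F$ has an embedding into $G$ that respects the targets. Moreover, it can be constructed so that, for every $t$, the images of $F_1,\dots,F_t$ are fixed before anything about the levels after $F_{t+2}$ is used.
\end{lemma}

The use of Lemma~\ref{lem:template} below follows Montgomery~\cite{Mon} and Nenadov and Pehova~\cite{NP}. The idea of covering the leftover vertices from within an absorbable reservoir is taken from~\cite{CHTY}.

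\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose sets $R_i\subseteq V_i$ of size $\lceil\rho N\rceil$ at random and let $R=\bigcup R_i$. By Hoeffding's inequality we may assume that every vertex has at least $(1-1/\tau+3\eps/4)|R|$ neighbours in $R$. Then $(R_i)$ is representative.

Put $u=\lceil4\xi n\rceil$ and split $H$ into four consecutive runs $S_1,\dots,S_4$ of sizes $h_1,\dots,h_4$. Here $S_1$ is the shortest initial run with $h_1\ge3C|R|$, the run $S_4$ is the shortest final run with $h_4\ge Cu$, and $S_3$ consists of two sections. Let
\[
a=|R|-h_3-h_4+u,
\]
so that $|R|/2\le a\le|R|$. Choose a set $R'$ of $2a$ vertices with at most $2|R_i|$ in each $V_i\setminus R_i$ and none elsewhere. The sets $W_i=V_i\setminus(R\cup R')$ have size at least $(1-d/2)N$ and form a representative family, as $\rho\ll\eps$.

In the graph of Lemma~\ref{lem:template}, identify $Y$ with $R'$ and a subset of $Z$ with $R$, and delete the rest of $Z$. Let $A_1,\dots,A_{3a}$ be the neighbourhoods of the vertices of $X$. Apply the Absorbing Lemma to $S_1$, the family $(W_i)$, these sets, and an arbitrary placement (one exists by Lemma~\ref{lem:greedy}(iii) below). It assigns $\ell_i\le dN/8$ vertices to each index $i$. The numbers $n_i=|W_i|-\ell_i$ lie in $[(1-d)N,N]$ and satisfy
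\begin{equation}\label{eq:count}
|V_0|+\sum_i n_i=n-|R|-2a-(h_1-3a)=h_2+u.
\end{equation}
So the Covering Lemma continues the plan over $S_2$, with at most $n_i-\xi N$ vertices assigned to $i$. We give the blocks of $S_2$ the targets $W_i$. On $S_3$ we keep the last placement and use the targets $R_i$.

Now start the embedding of Lemma~\ref{lem:embed}, with the sections as levels, and pause as soon as $F_{S_1}$ and $S_2$ are embedded. Nothing about $S_4$ has been needed yet. By~\eqref{eq:count}, the set $U$ of unused vertices outside $R\cup R'$ has exactly $u$ elements. Apply the Absorbing Lemma to $S_4$, the last placement, the family $(R_i)$, and the $u$ singletons contained in $U$. Then resume the embedding.

We check the condition on the targets. In $S_1$ they have size at least $dN/2$, and at most $dN/8+\kappa n$ vertices compete for each. In $S_2$ the condition holds by the choice of the $n_i$. In $S_3$ and $S_4$ the targets have size at least $d\rho N$, and at most $4h_4/(\eps T)+4\kappa n\le d\rho N/2$ vertices compete for each.

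The embedding uses $h_3+h_4-u=|R|-a$ vertices of $R$. Lemma~\ref{lem:template} therefore provides distinct vertices $v_k\in A_k$ that cover $R'$ and the $a$ unused vertices of $R$. By Lemma~\ref{lem:absorb}(iv), the run $S_1$ takes in these vertices and $S_4$ takes in $U$. The edges between different runs are not affected, so we obtain an embedding of $H$ into $G$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

Throughout this section and the next, $I\subseteq[T]$ is a set of indices, and packs and placements take their values in $I$. We write multisets additively and put $\omega(A,v)=\sum_{a\in A}\omega(a,v)$, with multiplicities.

A \emph{weighting} of $I$ is a function $\mu\colon I\to[0,\infty)$ with $\sum_v\omega(i,v)\mu(v)<1$ for all $i\in I$. Its \emph{mass} is $\mu(I)$. For coefficients $\theta_a\ge0$, not all zero, we have
\begin{equation}\label{eq:avg}
\sum_v\mu(v)\sum_a\theta_a\,\omega(a,v)<\sum_a\theta_a.
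\end{equation}
In particular, if $\sum\theta_a\le\mu(I)$, then some $v\in I$ satisfies $\sum\theta_a\omega(a,v)<1$. Define $\tau'$ by $1/\tau'=1/\tau-\eps/4$. By~\eqref{eq:deg}, the constant function $\mu_0=\tau'/T$ is a weighting of every set of indices.

\subsection{Finding packs}
A \emph{core} is a set of pairwise strongly joined indices. A set $A\subseteq I$ is \emph{saturated} if no element of $I$ is strongly joined to all of $A$. Part (iii) of the next lemma is a minimum degree form of the bound in~\cite{EHSS}.

\begin{lemma}\label{lem:greedy}
Let $I$ have a weighting of mass at least $t>0$, and let $A\subseteq I$.
\begin{enumerate}
\item There is a pack of size greater than $2(t-|A|)$ whose members are joined to all of $A$ and whose doubled members are strongly joined to all of $A$.
\item Suppose that $x$ is joined to all of $A$, and that both $A$ and $A-a+x$ are saturated for some $a\in A$. Then there are more than $2(t-|A|)+\frac13$ indices that are joined to each other and to all of $A$.
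\item If $t\ge\tau_k$ for some $k\ge1$, then there is a pack of size $k+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y$ be a maximal core whose members are strongly joined to all of $A$. Let $L$ be a maximal set of pairwise joined indices that are joined to all of $A\cup Y$. Every $v$ has $\omega(A\cup Y,v)\ge\frac12$. If equality holds, then $v$ is not joined to some member of $L$. Hence $\omega(A\cup Y,v)+\frac12\omega(L,v)\ge1$ for all $v$, and~\eqref{eq:avg} gives $t<|A|+|Y|+|L|/2$. The pack $2Y+L$ is as required.

(ii) Put
\[
\sigma(v)=\omega(A-a,v)+\tfrac23\,\omega(a,v)+\tfrac23\,\omega(x,v).
\]
By saturation, every $v$ has $\omega(A-a,v)\ge\frac12$, or else both $\omega(a,v)\ge\frac12$ and $\omega(x,v)\ge\frac12$. So $\sigma\ge\frac12$ everywhere, and $\sigma\ge1$ outside the set $P$ of indices joined to all of $A+x$. Now~\eqref{eq:avg} gives $t-\mu(P)/2<|A|+\frac13$. Let $L$ be a maximal set of pairwise joined indices in $P$. Every $v\in P$ has $\omega(L,v)\ge1$, so $|L|\ge\mu(P)>2(t-|A|)-\frac23$. The set $L+x$ is as required.

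(iii) For odd $k$ apply (i) with $A=\varnothing$. For even $k$ let $A$ be a largest core. We may assume that $|A|\le k/2<t$, so some $x$ has $\omega(A,x)<1$. As $A$ is saturated, $\omega(A,x)=\frac12$. Thus $A-a+x$ is another largest core for some $a\in A$. By (ii) we can add $k+2-2|A|$ indices to $2A$.
\end{proof}

\subsection{Fractional tilings}
Results of the following kind were obtained in~\cite{KnS}, also by enlarging tiles. We need a weighted form and give a short proof.

\begin{lemma}\label{lem:tiling}
If $\mu$ is a weighting of $I$ of mass at least $q$, then there is a random pack of size $2q$ in which every $i\in I$ has expected multiplicity $2q\mu(i)/\mu(I)$.
\end{lemma}

\begin{proof}
We first note that if $Q$ is a pack and $\omega(Q,i)<2$, then $Q+2i$ contains a pack $Q^+$ of size $|Q|+1$. If $i$ is joined to all of $Q$, take $Q+i$. Otherwise exactly one member $x$ is not joined to $i$, it is not doubled, and all doubled members are strongly joined to $i$. Then take $Q-x+2i$.

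Give the packs $Q$ of size $2q$ weights $g(Q)\ge0$, and let $\mu_1(i)$ be the total weight at $i$, counted with multiplicity. Choose $g$ with $\mu_1\le\mu$ so that $\mu_1(I)$ is largest. We must show that $\nu=\mu-\mu_1$ vanishes.

If it does not, let $P$ be a largest pack in the support of $\nu$, and let $k=|P|$. The choice of $g$ implies $k<2q$. The choice of $P$ implies $\omega(P,v)\ge2$ on the support of $\nu$. By~\eqref{eq:avg},
\[
\sum_Qg(Q)\sum_{i\in P}\omega(Q,i)=\sum_v\omega(P,v)\mu_1(v)<k-2\nu(I)\le\frac kq\,\mu_1(I)=2k\sum_Qg(Q).
\]
So there are $Q$ with $g(Q)>0$ and $i\in P$ with $\omega(Q,i)<2$. Lower $g(Q)$ by a small $\zeta>0$. For each of the $2q+1$ ways of deleting one element from $Q^+$, add $\zeta/(2q)$ to the weight of the resulting pack. This increases $\mu_1(I)$ by $\zeta$ and increases $\mu_1$ only at $i$. Since $\nu(i)>0$, we have a contradiction.
\end{proof}

\section{Connecting}\label{sec:connect}

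We need to move between any two placements, and also to move a single vertex between any two clusters. The first task is the heart of the proof.

\begin{lemma}\label{lem:link}
If $I$ has a weighting of mass at least $\tau$, then the adjacency graph of the placements is connected.
\end{lemma}

\begin{proof}
The permutations of $[w]$ that map pairs to pairs act on this graph by automorphisms. Call two placements \emph{equivalent} if some such permutation takes one into the component of the other.

By Lemma~\ref{lem:greedy}(iii) there is a pack of size $w+2$. Split it into $\lfloor w/2\rfloor+1$ parts, each a doubled member or two undoubled members, and one further member if $w$ is odd. Form a placement by giving each pair its own part. One part is spare, so we can permute the pairs by adjacency steps. Reversing a pair is a single step. Thus this placement lies in the same component as all its images, and it suffices to show that all placements are equivalent.

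For a core $Y$ with $2|Y|\le w$ let $\cP(Y)$ be the set of placements that take every value in $Y$ twice. It is nonempty by Lemma~\ref{lem:greedy}(i) with $A=Y$. We show by downward induction on $j=|Y|\le q-1$ that all placements in $\cP(Y)$ are equivalent. The case $j=0$ is what we need.

For $j=q-1$, any two placements in $\cP(Y)$ agree outside one class after a permutation. Now let $j\le q-2$. For every core $Y'$ of size $j+1$ denote the equivalence class containing $\cP(Y')$ by $c(Y')$. Let $E(Y)$ be the set of indices strongly joined to all of $Y$.

\medskip\noindent
\emph{Step 1: $c(Y+u)=c(Y+u')$ for all cores $Y$ of size $j$ and all $u,u'\in E(Y)$.}

Call $(Y;u,u')$ \emph{bad} if this fails, and let $A=Y+u+u'$. For a bad triple there is no pack $Z\supseteq2Y$ of size $w-2$ such that $Z+2u$ and $Z+2u'$ are packs, since these would give adjacent placements. If $w$ is odd, Lemma~\ref{lem:greedy}(i) provides more than $w-3-2j$ elements that can be added to $2Y$, and hence such a $Z$.

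So let $w$ be even. The set $A$ of any bad triple is saturated. Indeed, if $v$ is strongly joined to all of $A$, then $\cP(Y+u+v)$ and $\cP(Y+u'+v)$ are nonempty, whence $c(Y+u)=c(Y+v)=c(Y+u')$.

As $|A|\le q<\tau$, some $x$ has $\omega(A,x)<1$. This $x$ is joined to all of $A$ and strongly joined to all but one element $y\in A$. If $y\in\{u,u'\}$, then $x\in E(Y)$, and one of $(Y;u,x)$ and $(Y;x,u')$ is bad. If $y\in Y$, put $Y^*=Y-y+x$ and consider the cores
\[
Y+u,\qquad Y^*+u,\qquad Y^*+u',\qquad Y+u'.
\]
Two consecutive ones have different classes, and they give a bad triple.

In either case there is a bad triple on a set $A-a+x$ with $a\in A$, so this set is saturated too. By Lemma~\ref{lem:greedy}(ii), more than $2(\tau-j-2)+\frac13=w-3-2j$ indices are joined to each other and to all of $A$. Adding $w-2-2j$ of them to $2Y$ produces the forbidden pack $Z$.

\medskip\noindent
\emph{Step 2: all placements in $\cP(Y)$ are equivalent.}

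By Step 1 we may assume that some equivalence class $\cC$ meets $\cP(Y)$ but meets no $\cP(Y+u)$ with $u\in E(Y)$. Every $\Phi\in\cC\cap\cP(Y)$ then has values $2Y+L$, where $L$ is a set of $p=w-2j\ge3$ indices. Call such sets $L$ \emph{good}.

We claim that if $L$ is good, then every placement with values $2Y+L$ lies in $\cC$. Take $\Phi$ as above, and let $L'$ be $L$ with $\Phi(w)$ counted twice if $w$ is odd. Since $j+|L'|/2=q\le\tau$, some $v$ has $\omega(Y,v)+\frac12\omega(L',v)<1$. Suppose that $v$ is not joined to some $x\in L$. Then $v\in E(Y)$, the element $x$ is unique, and its colour belongs to a pair. Giving both colours of this pair the value $v$ leads to $\cP(Y+v)$, which is impossible. Hence $v$ is joined to all of $Y\cup L$. With $v$ as a spare value we can exchange any two elements of $L$ in three steps, and the claim follows.

Any two elements of a good set can therefore be moved to a common pair. Since $\cC$ misses $\cP(Y+v)$, we conclude that
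\begin{equation}\label{eq:three}
\text{each $v\in E(Y)$ fails to be joined to at least three elements of each good set.}
\end{equation}

Next let $L^*$ be a set of at most $p$ indices that are joined to each other and to all of $Y$. We show that $L^*$ lies in a good set. If not, choose a good $L$ and $z\in L^*\setminus L$ so that $|L\cap L^*|$ is largest and, subject to this, the number of elements of $L$ not joined to $z$ is smallest. This number is positive, for otherwise $z$ could replace an element of $L\setminus L^*$. Let $x\in L$ be not joined to $z$, and note that $x\notin L^*$. Since $j+p/2\le\tau$, some $v$ has
\[
\omega(Y,v)+\tfrac12\,\omega(L-x+z,v)<1.
\]
If $v$ is not joined to some element of $L-x+z$, then this element is unique and $v\in E(Y)$, contrary to~\eqref{eq:three}. So $L-x+v$ is good and $v$ is joined to $z$. This contradicts the choice of $L$.

Taking $L^*=\{u\}$ with $u\in E(Y)$ would violate~\eqref{eq:three}, so $E(Y)$ is empty. Every placement in $\cP(Y)$ therefore has values $2Y+L^*$ for a set $L^*$ of size $p$. This set is good, and thus $\cP(Y)\subseteq\cC$.
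\end{proof}

For the second task we introduce two notions. A pair $(i,i')$ of distinct indices is a \emph{switch} if there is a pack $Z$ of size $w-2$, containing neither of them, such that $Z+2i$ and $Z+i+i'$ are packs. A \emph{placement of the switch} sends the colours $1$ and $2$ to $i$ and the other colours to $Z$. A \emph{relay} for $i$ is a placement $\Phi$ with $\Phi(1)=i\ne\Phi(2)$ whose doubled values are all strongly joined to $i$.

\begin{lemma}\label{lem:switch}
If $I$ has a weighting of mass at least $\tau$, then every $i\in I$ has a relay, and the switches, viewed as undirected edges, form a connected graph on $I$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:greedy}(i) with $A=\{i\}$ gives a pack of size at least $w-1$ for even $w$ and at least $w$ for odd $w$. In both cases it has a sub-multiset of size $w-1$ with an undoubled member $z$. Sending $1$ to $i$, $2$ to $z$, and the other colours to the remaining members gives a relay.

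Since $\tau\ge2$, any two indices are joined to a common index. So it suffices to show that joined indices $i$ and $i'$ lie in the same component. Let $Z$ be given by Lemma~\ref{lem:greedy}(i) with $A=\{i,i'\}$. If $|Z|\ge w-2$, then $(i,i')$ is a switch. Otherwise $w$ is even and $|Z|=w-3$, so $Z$ has an undoubled member $z$. If $i$ and $i'$ are strongly joined, then $Z-z+2i'$ and $Z-z+2i$ show that $(i,z)$ and $(i',z)$ are switches.

Thus strongly joined indices always lie in the same component, and any two indices from different components form a saturated set. Suppose that $w$ is even and that the joined indices $i$ and $i'$ lie in different components. Some $x$ is joined to both and strongly joined to one of them, say to $i$. Then $\{i,i'\}$ and $\{x,i'\}$ are saturated. Lemma~\ref{lem:greedy}(ii) gives $w-2$ indices joined to each other and to $i$ and $i'$. Hence $(i,i')$ is a switch after all.
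\end{proof}

It remains to make the connections short and to keep them away from overused clusters.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
There is $M=M(w,\eps)$ such that for all $I',J\subseteq[T]$ with $|I'|\ge(1-\eps/4)T$ and $|J|\le2w$ there is a set $I$ with $J\subseteq I\subseteq I'\cup J$ and $|I|\le M$ that satisfies the conclusions of Lemmas~\ref{lem:link} and~\ref{lem:switch}.
\end{lemma}

\begin{proof}
By~\eqref{eq:deg}, each function $\omega(i,\cdot)$ has average at most $1/\tau-\eps/4$ on $I'$. Pick $j_1,\dots,j_m\in I'$ uniformly and independently, and let $I=J\cup\{j_1,\dots,j_m\}$. For each $i\in J$, and for each $i=j_k$ after conditioning on $j_k$, Hoeffding's inequality shows that $\sum_l\omega(i,j_l)<m/\tau$ fails with probability $e^{-\Omega(\eps^2m)}$. If $m=m(w,\eps)$ is large, then for some outcome none of these at most $m+2w$ inequalities fails. Putting weight $\tau/m$ on each sample gives a weighting of $I$ of mass $\tau$.
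\end{proof}

Put $\Lambda=M^w$. Any two placements with values in such a set $I$ are the ends of a sequence $\Psi_1,\dots,\Psi_\Lambda$ of placements with values in $I$ in which consecutive terms are equal or adjacent. We call it a \emph{route}.

Routes give plans in a simple way. Suppose that every section of a run has been given a \emph{base} placement. In each section, give the $k$-th layer, for $k\le\Lambda$, the $k$-th term of a route from the previous base to the current one, and give all later layers the current base. For the first section, the prescribed starting placement serves as the previous base.

\section{Absorbing}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Call a vertex of $H$ a \emph{pivot} if it has no neighbour of colour $1$ and at most one of colour $2$. Every piece of class $\{1,2\}$ contains a pivot. So does every piece that is not adjacent to a piece of that class. Hence, in the adjacency graph of the pieces, every piece is within distance one of a piece with a pivot.

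In each section choose a maximal collection of pivots whose pieces have mutual distance greater than $2\Lambda+1$ and avoid the first $2\Lambda$ and the last $\Lambda+1$ layers. Since $K\gg\Lambda$, at least half of the vertices of the section lie in pieces within distance $2\Lambda+2$ of the chosen ones. A piece has at most $b\Delta$ neighbours, so the chosen pivots make up a proportion of the section that is bounded below in terms of $b$, $\Delta$, and $\Lambda$. As $C$ is large, we can allot to each set $A_k$ its own $2MD$ pivots, all from one section.

We treat the sections in order. An index is \emph{busy} if the earlier sections have assigned at least $4h/(\eps T)$ vertices to it. At most $\eps T/4$ indices are busy, and we let $I'$ be the set of the others. As $\mu_0(I')\ge\tau$, we can choose a base $\Phi_0$ with values in $I'$. We reach it by a route that uses only $I'$ and the values of the previous base.

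\medskip\noindent
\emph{The construction for one set.}
Let $A=A_k$ be allotted to the current section, and put $i_*=\Phi_0(1)$. For $v\in A$, the indices $i\in I'$ with $|N_G(v)\cap W_i|\ge d|W_i|$ have $\mu_0$-mass at least
\[
\Bigl(1-\frac1\tau+\frac\eps4\Bigr)\tau'=\tau'-1\ge\tau_{w-2}.
\]
By Lemma~\ref{lem:greedy}(iii), they contain the values of a placement $\Phi_v$. Apply the Connecting Lemma with $J$ the set of values of $\Phi_v$ and $\Phi_0$. Inside the resulting set $I\subseteq I'$ take a path of switches
\[
\Phi_v(1)=i_1,\ i_2,\ \dots,\ i_\ell=i_*,\qquad\ell\le M.
\]
Select allotted pivots $x_1,\dots,x_{2\ell}$. The last one is the same for all $v\in A$, and the others are used for $v$ only. Associate placements with them as follows:
\begin{itemize}
\item $x_1$ receives $\Phi_v$;
\item $x_{2j}$ receives a relay for $i_j$ (the common pivot receives one relay for $i_*$);
\item $x_{2j+1}$ receives a placement of the switch between $i_j$ and $i_{j+1}$.
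\end{itemize}

For each selected pivot $x$ take a route $\Psi_1,\dots,\Psi_\Lambda$ in $I'$ from its placement to $\Phi_0$. Give the piece of $x$ the placement $\Psi_1$, and give the pieces at distance $t\in[\Lambda]$ from it the placement $\Psi_t$. These balls are disjoint and lie where the plan was constantly $\Phi_0$, so the result is again a plan. All neighbours of $x$ are now assigned according to the placement associated with $x$.

Delete the selected pivots. For each $v\in A$ add new vertices $y_1,\dots,y_{2\ell-1}$, and make $y_t$ adjacent to $N_H(x_t)\cup N_H(x_{t+1})$. Assign $y_{2j-1}$ and $y_{2j}$ to $i_j$. Exactly one of $x_t$ and $x_{t+1}$ has an odd subscript. We make $y_t$ heavy if the placement of that pivot sends both colours $1$ and $2$ to the index of $y_t$, and light otherwise.

Finally, a block with index $i$ that meets $N_H(x_1)$ gets the target $N_G(v)\cap W_i$. All other blocks with index $i$ get the target $W_i$.

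\medskip\noindent
\emph{Admissibility.}
Consider the edges from a new vertex $y$ to $N_H(x)$, where $x$ is one of its two pivots, and recall that $N_H(x)$ avoids colour $1$.

If $x$ carries a relay, then every vertex of $N_H(x)$ has an index joined to that of $y$, and strongly joined if the vertex is heavy. If $x$ carries a switch $(i,i')$ and $y$ has index $i'$, then $y$ is light and $i'$ is joined to all values of the placement. In the remaining cases $y$ has exactly the index and the type that the placement of $x$ gives to a vertex of colour $1$. So the second condition of admissibility holds.

Only in these remaining cases can $y$ have a neighbour with its own index. That neighbour is then the unique vertex of colour $2$ in $N_H(x)$, and both vertices are heavy. Thus each block gains at most one leaf, and the first condition holds too.

\medskip\noindent
\emph{The four properties.}
For each set $A_k$ we have deleted one vertex more than we have added. The rest of (i), as well as (iii), is clear from the construction. An index receives vertices in a section only if it was not busy at the start of that section or of the preceding one. This gives (ii).

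For (iv), let $v\in A_k$ be the chosen vertex. On the chain built for $v$, map $x_1$ to $v$ and $x_t$ to $\varphi(y_{t-1})$ for $2\le t\le2\ell$. On the chain of every other vertex of $A_k$, map $x_t$ to $\varphi(y_t)$ for $t<2\ell$. This uses $v$ and the image of each new vertex exactly once. The pivots are pairwise non-adjacent, and each is mapped to a common neighbour of the images of its neighbours. So we obtain the required embedding.
\end{proof}

\section{Covering and embedding}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $\Sigma=\sum n_i$. The function $\mu(i)=\tau n_i/\Sigma$ is at most $\tau/((1-d)T)\le\mu_0(i)$, so it is a weighting of mass $\tau\ge q$. Take the random pack of Lemma~\ref{lem:tiling} and split it into $q$ parts, each a doubled member or two undoubled members. Distribute the parts over $\{1,2\},\dots,\{2q-1,2q\}$ in random order and with random orientations. If $w$ is odd, discard the colour $2q$. The result is a random placement that sends each colour to $i$ with probability $n_i/\Sigma$.

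Give the sections of $S$ independent bases with this distribution. Suppose first that every section is assigned entirely according to its base. Then the number of vertices assigned to $i$ has mean
\[
hn_i/\Sigma\le(1-3\xi)n_i\le n_i-2\xi N
\]
and variance at most $\kappa n^2$. By Chebyshev's inequality and $\kappa\ll1/T_1$, for some outcome all $T$ deviations are at most $\xi N/2$. Now insert routes in the first $\Lambda$ layers of every section. This changes the assignment of at most $2(\Lambda+1)n/K\le\xi N/2$ vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Every block is adjacent to at most $r=(b+1)(2\Delta+D)$ other blocks. Let $c\le d/2$ and $s$ be given by Lemma~\ref{lem:tree} for $b+1$, $r$, and $d$, and put $\xi'=c^r\xi/2$.

In round $t=0,1,\dots$ we embed the light vertices of $F_{t+1}$ and then the heavy blocks of $F_t$, one block at a time. Thus every heavy block comes after all its light neighbours. Up to round $t$ only the levels $F_1,\dots,F_{t+2}$ are consulted, which proves the last assertion of the lemma.

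A block $B$ is \emph{opened} just before the first of $B$ and its adjacent blocks is embedded. At that moment let $C_B$ be the unused part of $W_B$. By assumption, $|C_B|\ge\xi N$. Whenever an adjacent block is embedded before $B$, replace $C_B$ by the set of common neighbours of its image in $C_B$. We shall ensure that at least a $c$-fraction survives each time, so that always $|C_B|\ge2\xi'N$.

Between the opening of $B$ and its own turn, only vertices from four levels are embedded. So at its turn the unused part $A$ of $C_B$ has size at least $2\xi'N-4\kappa n\ge\xi'N$. Let $B_1,\dots,B_{r'}$ be the adjacent blocks that are not yet embedded. By regularity, all but $r\eta N\le|A|/2$ vertices of $A$ have at least $(d_j-\eta)|C_{B_j}|$ neighbours in every $C_{B_j}$, where $d_j$ is the density of the corresponding pair of clusters.

If $B$ is light, then all $d_j\ge d$, and any such vertex can serve as its image. If $B$ is heavy, then so are all $B_j$, and hence all $d_j\ge\frac12+d$. Since $|A|/2\ge2s\alpha n$, Lemma~\ref{lem:tree} provides a suitable copy of $B$ among these vertices. In both cases the sets $C_{B_j}$ shrink by a factor no smaller than $c$.

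Every block is mapped to unused vertices of its target, and adjacent blocks are mapped to completely joined sets. So the outcome is the required embedding.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

A bound on the size of monochromatic components cannot be avoided in any result of this kind. Take a balanced complete $t$-partite graph and fill each part with disjoint cliques of order about $1/\alpha$. This graph has minimum degree about $(1-1/t)n$ and independence number at most $\alpha n$. Each of its subgraphs has a $t$-colouring whose monochromatic components have at most about $1/\alpha$ vertices.

We do not know, however, whether Corollary~\ref{cor:lin} remains true for $k$ arbitrary induced forests. By Theorem~\ref{thm:main}, it would suffice to show that every graph of maximum degree $\Delta$ and vertex arboricity $k$ has a $(2k+1,b)$-colouring with $b$ depending only on $\Delta$ and $k$. It also remains open to find the best constant in Corollary~\ref{cor:deg}, which lies between $\frac{\Delta-1}{\Delta+1}$ and $1-1/\tau_{\Delta+1}$.

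Finally, let us compare our setting with that of~\cite{ADRRS}. Adding $O(n)$ random edges to a graph of minimum degree $(\frac k{k+1}+\eps)n$ makes its independence number small and, with high probability, creates the $(2k+1)$-st power of a Hamiltonian cycle~\cite{ADRRS,NT}. Small independence number alone yields $P_n^{2k-1}$, but for $k\ge2$ and small $\eps$ it does not yield $P_n^{2k}$. So the random edges are worth exactly two more powers than the bound on $\alpha(G)$ that they provide.

\begin{thebibliography}{99}

\bibitem{ADRRS} S. Antoniuk, A. Dudek, Chr. Reiher, A. Ruci\'nski, and M. Schacht, \emph{High powers of Hamiltonian cycles in randomly augmented graphs}, J. Graph Theory \textbf{98} (2021), 255--284.

\bibitem{BMS} J. Balogh, T. Molla, and M. Sharifzadeh, \emph{Triangle factors of graphs without large independent sets and of weighted graphs}, Random Structures Algorithms \textbf{49} (2016), 669--693.

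\bibitem{BE} B. Bollob\'as and P. Erd\H os, \emph{On a Ramsey--Tur\'an type problem}, J. Combin. Theory Ser. B \textbf{21} (1976), 166--168.

\bibitem{BST} J. B\"ottcher, M. Schacht, and A. Taraz, \emph{Proof of the bandwidth conjecture of Bollob\'as and Koml\'os}, Math. Ann. \textbf{343} (2009), 175--205.

\bibitem{CHKWY} F. Chang, J. Han, J. Kim, G. Wang, and D. Yang, \emph{Embedding clique-factors in graphs with low $\ell$-independence number}, arXiv:2111.10512.

\bibitem{CHTY} M. Chen, J. Han, Y. Tang, and D. Yang, \emph{On powers of Hamilton cycles in Ramsey--Tur\'an theory}, arXiv:2305.17360.

\bibitem{CHWY} M. Chen, J. Han, G. Wang, and D. Yang, \emph{$H$-factors in graphs with small independence number}, arXiv:2207.03058.

\bibitem{Er} P. Erd\H os, \emph{Graph theory and probability}, Canad. J. Math. \textbf{11} (1959), 34--38.

\bibitem{EHSS} P. Erd\H os, A. Hajnal, V. T. S\'os, and E. Szemer\'edi, \emph{More results on Ramsey--Tur\'an type problems}, Combinatorica \textbf{3} (1983), 69--81.

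\bibitem{Hax} P. E. Haxell, \emph{A note on vertex list colouring}, Combin. Probab. Comput. \textbf{10} (2001), 345--347.

\bibitem{KnS} C. Knierim and P. Su, \emph{$K_r$-factors in graphs with low independence number}, J. Combin. Theory Ser. B \textbf{148} (2021), 60--83.

\bibitem{KS} J. Koml\'os and M. Simonovits, \emph{Szemer\'edi's regularity lemma and its applications in graph theory}, Combinatorics, Paul Erd\H os is eighty, Vol.~2, J\'anos Bolyai Math. Soc., Budapest, 1996, pp.~295--352.

\bibitem{Lov} L. Lov\'asz, \emph{On decomposition of graphs}, Studia Sci. Math. Hungar. \textbf{1} (1966), 237--238.

\bibitem{Mon} R. Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. \textbf{356} (2019), 106793.

\bibitem{NP} R. Nenadov and Y. Pehova, \emph{On a Ramsey--Tur\'an variant of the Hajnal--Szemer\'edi theorem}, SIAM J. Discrete Math. \textbf{34} (2020), 1001--1010.

\bibitem{NT} R. Nenadov and M. Truji\'c, \emph{Sprinkling a few random edges doubles the power}, SIAM J. Discrete Math. \textbf{35} (2021), 988--1004.

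\bibitem{ST} K. Staden and A. Treglown, \emph{The bandwidth theorem for locally dense graphs}, Forum Math. Sigma \textbf{8} (2020), e42.

\end{thebibliography}

\end{document}
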